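\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\pa{\partial}
\def\om{\omega}
\newcommand{\subs}[2]{\vskip 4mm\noindent #1 {\it #2}\par\nopagebreak}

\begin{document}

\title{On the scattering data at high energies for the Newton equation in an electromagnetic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let a particle move in $\R^n$ according to
$$
\ddot X=-\nabla V(X)+B(X)\dot X,\eqno{(*)}
$$
where the potential $V\in C^2$ and the magnetic field $B\in C^1$ are of short range. In [Jollivet, 2007] the first two terms of the high energy expansion were found for both components of the scattering map of $(*)$. We give a short proof of that theorem under the same hypotheses. After time is rescaled by the incoming speed $s$, the two components become two moments of one function, the force along the trajectory. A continuity argument bounds this function, and dominated convergence allows us to differentiate its moments with respect to $1/s$ at $0$. The same bound gives explicit small angle estimates and the Born approximation.

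\section{Introduction}

\subs{1.1}{The equation and the hypotheses}

We study the equation
\begin{equation}
\ddot X(t)=-\nabla V(X(t))+B(X(t))\dot X(t),\qquad X(t)\in\R^n.\label{newton}
\end{equation}
Here $V\in C^2(\R^n,\R)$, and $B=(B_{i,k})$ is a $C^1$ field of real antisymmetric $n\times n$ matrices. For some $\alpha>1$ and some positive $\beta_0,\beta_1,\beta_2$ we suppose that
\begin{align}
|\pa^jV(z)|&\le\beta_{|j|}(1+|z|)^{-\alpha-|j|},&&|j|\le2,\label{hV}\\
|\pa^jB_{i,k}(z)|&\le\beta_{|j|+1}(1+|z|)^{-\alpha-1-|j|},&&|j|\le1,\label{hB}
\end{align}
for all $z\in\R^n$ and all $i,k$. These are the hypotheses of [Jo3], except that the closure condition on $B$, also imposed there, will not be needed.

\subs{1.2}{Scattering data}

Each pair $(v_-,x_-)\in\R^n\times\R^n$ with $v_-\ne0$ determines exactly one solution of \eqref{newton} on $\R$ of the form
\begin{equation}
X(t)=tv_-+x_-+y_-(t),\qquad |y_-(t)|+|\dot y_-(t)|\to0\ \text{ as }t\to-\infty.\label{in}
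\end{equation}
This standard fact underlies the definition of the scattering data and is taken from [S], [LT] in [Jo3]. For completeness we prove it in Section 5.

Let ${\cal D}(S)$ be the set of pairs for which this solution can also be written as
\begin{equation}
X(t)=tv_++x_++y_+(t),\qquad |y_+(t)|+|\dot y_+(t)|\to0\ \text{ as }t\to+\infty,\label{out}
\end{equation}
with $v_+\neq0$. The scattering map is $S(v_-,x_-)=(v_+,x_+)$. Its deviation from the identity is measured by
$$
a_{sc}(v_-,x_-)=v_+-v_-,\qquad b_{sc}(v_-,x_-)=x_+-x_-.
$$
A shift of time reduces matters to the case $v_-\cdot x_-=0$.

\subs{1.3}{Integrals along lines}

Oriented lines are parametrized by $T\Sp^{n-1}=\{(\theta,x):|\theta|=1,\ \theta\cdot x=0\}$. For such a pair we write $\ell(\tau)=\tau\theta+x$. The X-ray transform of a function $u$ on $\R^n$ is $Pu(\theta,x)=\int_\R u(\ell(\tau))d\tau$. For a function $h$ of one variable we put
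$$
Jh(\tau)=\int_{-\infty}^\tau h(\sigma)d\sigma,\qquad J^2h=J(Jh).
$$
The expansion of the scattering data involves two $\R^n$-valued functions of $\tau$:
\begin{align}
f_1&=B(\ell)\theta,\label{f1}\\
f_2&=-\nabla V(\ell)+B(\ell)Jf_1+\Big(\sum_{k=1}^n\theta_k\,\nabla B_{i,k}(\ell)\cdot J^2f_1\Big)_{i=1,\dots,n}.\label{f2}
\end{align}
Both are $O(|\tau|^{-\alpha-1})$ at infinity (see Lemma 2.1). For $j=1,2$ we set
\begin{align}
W_{1,j}(\theta,x)&=\int_\R f_j(\tau)d\tau,\label{W1}\\
W_{2,j}(\theta,x)&=\int_{-\infty}^0\int_{-\infty}^\tau f_j(\sigma)d\sigma d\tau-\int_0^{+\infty}\!\int_\tau^{+\infty}f_j(\sigma)d\sigma d\tau
=-\int_\R\tau f_j(\tau)d\tau.\label{W2}
\end{align}
The last equality is Fubini's theorem. Inserting \eqref{f1} and \eqref{f2} gives, term by term, the four vectors $W_{1,1},W_{1,2},W_{2,1},W_{2,2}$ of [Jo3]. The last term of \eqref{f2} produces the sums $\sum_k\theta_k\Omega_{1,i,k}$ and $\sum_k\theta_k\Omega_{2,i,k}$ of that paper.

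\subs{1.4}{Main results}

Our purpose is to give a short proof of the following result, which is Theorem 1.1 of [Jo3].

\vskip 2mm
{\bf Theorem 1.1.} {\it Assume \eqref{hV}--\eqref{hB} and let $(\theta,x)\in T\Sp^{n-1}$. Then $(s\theta,x)\in{\cal D}(S)$ for all large $s$, and
\begin{align}
\lim_{s\to+\infty}a_{sc}(s\theta,x)&=W_{1,1}(\theta,x),\label{l1}\\
\lim_{s\to+\infty}s\big(a_{sc}(s\theta,x)-W_{1,1}(\theta,x)\big)&=W_{1,2}(\theta,x),\label{l2}\\
\lim_{s\to+\infty}s\,b_{sc}(s\theta,x)&=W_{2,1}(\theta,x),\label{l3}\\
\lim_{s\to+\infty}s\big(s\,b_{sc}(s\theta,x)-W_{2,1}(\theta,x)\big)&=W_{2,2}(\theta,x).\label{l4}
\end{align}}

All four limits come from one statement. Let $g$ be the force along the trajectory, divided by $s$ and regarded as a function of $\tau=st$. Then $a_{sc}=\int g\,d\tau$ and $sb_{sc}=-\int\tau g\,d\tau$, and we show that $s(g-f_1)\to f_2$ pointwise, with a bound $C(1+|\tau|)^{-\alpha-1}$.

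Explicit error bounds follow with little extra work and are collected in Theorem 3.1. We also recall how Theorem 1.1 solves the inverse problem.

\vskip 2mm
{\bf Proposition 1.1} ([Jo3]). {\it Assume \eqref{hV}--\eqref{hB} and let $n\ge2$. The function $W_{1,1}$ on $T\Sp^{n-1}$ determines $B$, and the pair $(W_{1,1},W_{1,2})$ determines $(V,B)$. In particular, the values of $a_{sc}$ at high energies determine $(V,B)$.}
\vskip 2mm

The paper [Jo3] also examines how far $W_{2,1}$ and $W_{2,2}$ determine the field. That question is independent of the proof of Theorem 1.1, and we do not return to it.

\subs{1.5}{Historical remarks}

An inverse problem of mechanics at high energies in a bounded domain was treated by Gerver and Nadirashvili [GN]. For $B\equiv0$, the link between scattering data and the X-ray transform is due to Novikov [No]. Jollivet extended Novikov's method to the relativistic equation [Jo1], [Jo2], to equation \eqref{newton} [Jo3], and to long range fields [Jo4], [Jo5]. That method obtains the asymptotics from contraction estimates for an integral operator acting on the deflection $y_-$.

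The only earlier proof of Theorem 1.1 known to us is the one in [Jo3]. There one of the Lipschitz bounds does not tend to zero as $s\to+\infty$, so the square of the operator is used. The solution is compared with the second Picard iterate, and this iterate is compared with the expansion through ten separately estimated remainders. In the proof below the operator and its iterates do not appear, and a single difference quotient replaces the ten remainders.

The ingredients are classical. The lower bound \eqref{far} is a variant of the one in [Jo3, Lemma 4.1], which develops [No]. The continuity argument is a standard tool, see [T, Section 1.3]. Rescaling time is a usual first step in perturbation theory. For instance, it is used in [FGM] to expand boundary data in a disc formally in inverse powers of the speed, for $B\equiv0$. The comparison function $g_*$ of Subsection 3.2 is taken from [Jo3, Section 5]. Our contribution is the simplification, and no result of these papers is used in the proofs.

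\subs{1.6}{Plan of the paper}

Section 2 introduces the rescaled equation and states two lemmas. In Section 3 we deduce Theorem 1.1, the explicit estimates and Proposition 1.1. The lemmas are proved in Section 4, and Section 5 concerns the solution \eqref{in}. The proof of Theorem 1.1 consists of Section 2, Subsection 3.1 and Section 4.

\section{A priori estimates}

Fix $(\theta,x)\in T\Sp^{n-1}$, let $s>0$ and put $\ep=1/s$. Let $X$ be the solution \eqref{in} with $(v_-,x_-)=(s\theta,x)$, and write
$$
X(\ep\tau)=\ell(\tau)+y(\tau),\qquad\text{that is,}\qquad y(\tau)=y_-(\ep\tau).
$$
With primes denoting derivatives in $\tau$, equation \eqref{newton} becomes
\begin{equation}
y''=\ep g,\qquad g:=B(\ell+y)(\theta+y')-\ep\nabla V(\ell+y),\label{resc}
\end{equation}
and $y,y'\to0$ as $\tau\to-\infty$. The functions $y$ and $g$ depend on $\ep$.

We use the weight and the norm
$$
\rho=1+|x|,\qquad\om(\tau)=\rho+|\tau|,\qquad\|h\|=\sup_\tau\,\om(\tau)^{\alpha+1}|h(\tau)|,
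$$
where the supremum is over the domain of $h$. Matrices carry the operator norm. We also put
$$
K=2^{\alpha+2}n^{3/2}\max(\beta_1,\beta_2),\qquad
c_T=\frac1\rho\int_{-\infty}^T\om^{-\alpha}d\tau\ \le\ c:=\frac{2}{(\alpha-1)\rho^\alpha}.
$$

{\bf Lemma 2.1.} {\it (i) Let $E$ be either $\nabla V$ or $B$. If $\tau\in\R$ and $z,\tilde z\in\R^n$ satisfy $|z|,|\tilde z|\le\om(\tau)/5$, then at the point $\tau$
\begin{equation}
|E(\ell+z)|\le K\om^{-\alpha-1},\qquad|E(\ell+z)-E(\ell+\tilde z)|\le K\om^{-\alpha-2}|z-\tilde z|.\label{field}
\end{equation}

(ii) Let $h$ be continuous on $]-\infty,T]$, or on $\R$ if $T=+\infty$, with $\|h\|<\infty$. Then on this interval
\begin{equation}
|Jh|\le c_T\|h\|,\qquad|J^2h|\le c_T\|h\|\,\om,\qquad\int_{-\infty}^T|\tau h(\tau)|d\tau\le\rho\,c_T\|h\|.\label{int}
\end{equation}}

Now set
\begin{equation}
M=(2+\ep)K,\qquad m=cM.\label{m}
\end{equation}
For $s\ge1$ we have $m\le3cK$, so the condition $s>5m$ in the next lemma holds for all large $s$.

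\vskip 2mm
{\bf Lemma 2.2.} {\it Let $s>5m$. Then $\|g\|\le M$, and on all of $\R$
\begin{equation}
y'=\ep Jg,\qquad y=\ep J^2g,\qquad|y'|\le\ep m<\tfrac15,\qquad|y|\le\ep m\,\om<\tfrac15\om.\label{apriori}
\end{equation}
Moreover $(s\theta,x)\in{\cal D}(S)$, and
\begin{equation}
a_{sc}(s\theta,x)=\int_\R g(\tau)d\tau,\qquad s\,b_{sc}(s\theta,x)=-\int_\R\tau g(\tau)d\tau.\label{moments}
\end{equation}}

Both lemmas are proved in Section 4.

\section{High energy asymptotics and inverse scattering}

\subs{3.1}{Proof of Theorem 1.1}

Let $s>5m$ and put $q=(g-f_1)/\ep$. By \eqref{W1}, \eqref{W2} and \eqref{moments},
\begin{equation}
s(a_{sc}-W_{1,1})=\int_\R q\,d\tau,\qquad s(sb_{sc}-W_{2,1})=-\int_\R\tau q\,d\tau.\label{qmom}
\end{equation}
By \eqref{resc} and \eqref{apriori},
\begin{equation}
q=-\nabla V(\ell+y)+B(\ell+y)Jg+\frac{B(\ell+\ep J^2g)-B(\ell)}{\ep}\,\theta.\label{q}
\end{equation}
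Since $|Jg|\le m$ and $|J^2g|\le m\om$, estimates \eqref{field} bound the norms of the three terms by $K$, $Km$ and $Km$. Hence
\begin{equation}
\|q\|\le K(1+2m),\qquad\text{that is,}\qquad\|g-f_1\|\le\ep K(1+2m).\label{qbound}
\end{equation}

Now fix $\tau$ and let $\ep\to0$, recalling that $m$ stays bounded. We have $y(\tau)\to0$ by \eqref{apriori}. By \eqref{qbound} and \eqref{int}, $Jg(\tau)\to Jf_1(\tau)$ and $J^2g(\tau)\to J^2f_1(\tau)$. As $\nabla V$ is continuous and $B$ is differentiable, the three terms of \eqref{q} tend to the three terms of \eqref{f2}. Thus $q(\tau)\to f_2(\tau)$.

By \eqref{qbound}, both integrands in \eqref{qmom} are bounded by a fixed multiple of $\om^{-\alpha}$, which is integrable because $\alpha>1$. Dominated convergence gives \eqref{l2} and \eqref{l4}, and these imply \eqref{l1} and \eqref{l3}.\hfill$\Box$

\subs{3.2}{Small angle estimates and the Born approximation}

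Define two functions of $\tau$ by
$$
g_\circ=B(\ell)\theta-\ep\nabla V(\ell),\qquad
g_*=B(\ell+\ep J^2f_1)\theta+\ep B(\ell)Jf_1-\ep\nabla V(\ell).
$$
The vectors $\int g_*d\tau$ and $-\ep\int\tau g_*d\tau$ are those denoted by $w_{1,s\theta,x}$ and $w_{2,s\theta,x}$ in [Jo3]. In the same way $g_\circ$ gives the Born terms $\tilde w_{1,s\theta,x}$ and $\tilde w_{2,s\theta,x}$.

\vskip 2mm
{\bf Theorem 3.1.} {\it Assume \eqref{hV}--\eqref{hB}. Let $(\theta,x)\in T\Sp^{n-1}$ and $s>5m$, where, as in \eqref{m},
$$
m=\frac{2^{\alpha+3}n^{3/2}\max(\beta_1,\beta_2)(2+s^{-1})}{(\alpha-1)(1+|x|)^\alpha}.
$$
Then for all $t\in\R$
\begin{equation}
|\dot y_-(t)|,\ |a_{sc}|\le m,\qquad|y_-(t)-t\dot y_-(t)|,\ |b_{sc}|\le\frac{\rho m}s,\label{e1}
\end{equation}
and for $\pm t\ge0$
\begin{equation}
|\dot y_\pm(t)|\le\frac M{\alpha(\rho+s|t|)^\alpha},\qquad
|y_\pm(t)|\le\frac M{\alpha(\alpha-1)s(\rho+s|t|)^{\alpha-1}}.\label{e2}
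\end{equation}
Furthermore,
\begin{align}
\Big|a_{sc}-\int_\R g_\circ d\tau\Big|&\le\frac{m^2}s,&
\Big|b_{sc}+\frac1s\int_\R\tau g_\circ d\tau\Big|&\le\frac{\rho m^2}{s^2},\label{e3}\\
\Big|a_{sc}-\int_\R g_*d\tau\Big|&\le\frac{m^2(3+5m)}{s^2},&
\Big|b_{sc}+\frac1s\int_\R\tau g_*d\tau\Big|&\le\frac{\rho m^2(3+5m)}{s^3}.\label{e4}
\end{align}}

\begin{proof}
By \eqref{apriori} and \eqref{J2} below,
$$
\dot y_-(t)=Jg(st),\qquad y_-(t)-t\dot y_-(t)=-\ep\int_{-\infty}^{st}\tau g(\tau)d\tau.
$$
So \eqref{e1} follows from \eqref{int} and \eqref{moments}. To get \eqref{e2}, insert $|g|\le M\om^{-\alpha-1}$ in $y_-(t)=\ep J^2g(st)$, in \eqref{yplus} below, and in their derivatives.

Next,
$$
g-g_\circ=[B(\ell+y)-B(\ell)]\theta+B(\ell+y)y'-\ep[\nabla V(\ell+y)-\nabla V(\ell)].
$$
By \eqref{field} and \eqref{apriori}, $\|g-g_\circ\|\le(2+\ep)K\ep m=\ep mM$. With \eqref{int} and \eqref{moments} this gives \eqref{e3}.

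Finally,
\begin{align*}
g-g_*={}&[B(\ell+\ep J^2g)-B(\ell+\ep J^2f_1)]\theta+\ep B(\ell+y)J(g-f_1)\\
&+\ep[B(\ell+y)-B(\ell)]Jf_1-\ep[\nabla V(\ell+y)-\nabla V(\ell)].
\end{align*}
Since $\|f_1\|\le K$ and $cK\le m$, we have $|Jf_1|\le m$ and $|\ep J^2f_1|\le\om/5$, so \eqref{field} applies. By \eqref{int} and \eqref{qbound}, each of the first two terms has norm at most $\ep^2Km(1+2m)$. The last two have norms at most $\ep^2Km^2$ and $\ep^2Km$. Hence $\|g-g_*\|\le\ep^2Km(3+5m)$, and \eqref{e4} follows from \eqref{int} and \eqref{moments}.
\end{proof}

{\bf Remark 3.1.} The condition $s>5m$ is met in three regimes: $s\to+\infty$, uniformly in the line; $|x|\to+\infty$ at fixed $s$; and $\max(\beta_1,\beta_2)\to0$ at fixed $s$. In the last one, \eqref{e3} is the Born approximation, with an error quadratic in the field. Theorem 3.1 is the counterpart of [Jo3, Theorem 3.1]. The errors in \eqref{e4} have the same order as there in each of the three regimes, but the numerical constants and the threshold for $s$ are different.

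\subs{3.3}{Proof of Proposition 1.1}

We follow [Jo3]. An integrable continuous function on a plane is determined by its integrals over lines. Indeed, by Fubini's theorem these integrals give its Fourier transform on each line through the origin (see [Na]). Since $\alpha+1>2$, this applies to the restrictions of $B_{i,k}$ and $\pa_iV$ to any two-dimensional affine plane.

Let $i\ne k$, and let $\theta$ lie in the span of the coordinate vectors $e_i,e_k$. Antisymmetry of $B$ gives
$$
\theta_k(W_{1,1})_i-\theta_i(W_{1,1})_k=(\theta_k^2+\theta_i^2)PB_{i,k}=PB_{i,k}.
$$
So $W_{1,1}$ determines $B_{i,k}$ on every plane parallel to this span, hence everywhere. By \eqref{f2}, $W_{1,2}+P(\nabla V)$ depends on $B$ alone. Therefore $W_{1,2}$ now determines $P(\nabla V)$, then $\nabla V$, and then $V$, which vanishes at infinity. The last assertion follows from \eqref{l1} and \eqref{l2}.\hfill$\Box$

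\section{Proof of Lemmas 2.1, 2.2}

\subs{4.1}{Proof of Lemma 2.1}

(i) Since $\theta\cdot x=0$, we have $|\ell(\tau)|\ge(|x|+|\tau|)/\sqrt2$. So for $|z|\le\om/5$,
\begin{equation}
1+|\ell+z|\ge\Big(\frac1{\sqrt2}-\frac15\Big)\om\ge\frac\om2.\label{far}
\end{equation}
By \eqref{hV}--\eqref{hB}, it follows that $|E|\le K\om^{-\alpha-1}$ and $|DE|\le K\om^{-\alpha-2}$ on the ball of center $\ell(\tau)$ and radius $\om(\tau)/5$. The mean value inequality on this ball gives the second estimate in \eqref{field}.

(ii) We have $\int_{-\infty}^T\om|h|\,d\sigma\le\rho\,c_T\|h\|$, and by Fubini's theorem
\begin{equation}
J^2h(\tau)=\int_{-\infty}^\tau(\tau-\sigma)h(\sigma)d\sigma.\label{J2}
\end{equation}
The three estimates \eqref{int} now follow, in order, from the inequalities $1\le\om(\sigma)/\rho$, \ $|\tau-\sigma|\le\om(\tau)\om(\sigma)/\rho$ and $|\sigma|\le\om(\sigma)$.\hfill$\Box$

\subs{4.2}{Proof of Lemma 2.2}

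The function $N=\max(|y'|,|y|/\om)$ is continuous and tends to $0$ at $-\infty$. Suppose that $N\le1/5$ on an interval $]-\infty,T]$. Then $|g|\le M\om^{-\alpha-1}$ on this interval, by \eqref{resc} and \eqref{field}. Integrating $y''=\ep g$ from $-\infty$, we get $y'=\ep Jg$ and $y=\ep J^2g$ there. So \eqref{int} gives
$$
N\le\ep cM=\ep m<\tfrac15\qquad\text{on }]-\infty,T].
$$
Consequently there is no first time at which $N=1/5$. Thus $N<1/5$ on $\R$, and the preceding argument applies to every $T$. This proves $\|g\|\le M$ and \eqref{apriori}.

In \eqref{J2}, write the integral over $]-\infty,\tau]$ as the integral over $\R$ minus the integral over $[\tau,+\infty[$. For $\tau=st$ we obtain
$$
y_-(t)=\ep J^2g(st)=t\int_\R g(\sigma)d\sigma-\ep\int_\R\sigma g(\sigma)d\sigma+y_+(t),
$$
where
\begin{equation}
y_+(t)=\ep\int_{st}^{+\infty}(\sigma-st)g(\sigma)d\sigma.\label{yplus}
\end{equation}
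Since $\om g$ is integrable, $y_+$ and $\dot y_+$ tend to $0$ as $t\to+\infty$. Also $v_+=s\theta+\int g\,d\sigma$ is nonzero, because $|\int g\,d\sigma|\le m<s$. This proves \eqref{out} and \eqref{moments}.\hfill$\Box$

\section{Existence and uniqueness of the incoming solution}

We prove the fact recalled in Subsection 1.2 by the usual fixed point argument near $t=-\infty$ (compare [S]). It is enough to treat \eqref{resc}, with an arbitrary $\ep>0$.

Take $T<0$ so negative that $\ep c_TM\le1/5$. Let ${\cal B}_T$ be the complete metric space of continuous functions $h:\,]-\infty,T]\to\R^n$ with $\|h\|\le M$. Put
$$
\Phi h=B(\ell+\ep J^2h)(\theta+\ep Jh)-\ep\nabla V(\ell+\ep J^2h).
$$
For $h\in{\cal B}_T$ we have $|\ep Jh|\le1/5$ and $|\ep J^2h|\le\om/5$ by \eqref{int}. Lemma 2.1 then shows that $\Phi$ maps ${\cal B}_T$ into itself, with Lipschitz constant at most $(M+K)\ep c_T\le2/5$. If $h$ is its fixed point, then $y=\ep J^2h$ solves \eqref{resc} on $]-\infty,T]$, and $y,y'\to0$ at $-\infty$. The corresponding solution $X$ extends to all of $\R$. Indeed, $\frac12|\dot X|^2+V(X)$ is conserved and $V$ is bounded, so $\dot X$ stays bounded.

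Conversely, any solution with $y,y'\to0$ at $-\infty$ satisfies $|y'|\le1/5$ and $|y|\le\om/5$ on $]-\infty,T]$ if $T$ is negative enough. Then $y''/\ep$ belongs to ${\cal B}_T$ by \eqref{field}, $y=J^2y''$, and $y''/\ep$ is the fixed point of $\Phi$. Two such solutions therefore agree near $-\infty$, and hence everywhere by the Cauchy--Lipschitz theorem.\hfill$\Box$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.7cm}\setlength{\labelwidth}{1.5cm}\setlength{\labelsep}{0.2cm}\setlength{\itemsep}{0pt}\renewcommand{\makelabel}[1]{[#1]\hfil}}

\item[FGM] M. Fedin, K. Gubarev, A. Morozov, Limits of the inverse scattering problem, arXiv:2608.13105 (2026).

\item[GN] M.L. Gerver, N.S. Nadirashvili, Inverse problem of mechanics at high energies, {\it Comput. Seismology} {\bf 15}, 118--125 (1983) (Russian).

\item[Jo1] A. Jollivet, On inverse scattering for the multidimensional relativistic Newton equation at high energies, {\it J. Math. Phys.} {\bf 47}, 062902 (2006).

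\item[Jo2] A. Jollivet, On inverse scattering in electromagnetic field in classical relativistic mechanics at high energies, {\it Asymptot. Anal.} {\bf 55} (2007); arXiv:math-ph/0506008.

\item[Jo3] A. Jollivet, On inverse scattering at high energies for the multidimensional Newton equation in electromagnetic field, arXiv:0710.0085 (2007). Journal version: {\it J. Inverse Ill-Posed Probl.} {\bf 17} (2009), doi:10.1515/JIIP.2009.029. We use the numbering of the arXiv version.

\item[Jo4] A. Jollivet, Inverse scattering at high energies for the multidimensional Newton equation in a long range potential, arXiv:1306.3638 (2013).

\item[Jo5] A. Jollivet, On inverse scattering at high energies for the multidimensional relativistic Newton equation in a long range electromagnetic field, arXiv:1401.0182 (2014).

\item[LT] M. Loss, B. Thaller, Scattering of particles by long-range magnetic fields, {\it Ann. Physics} {\bf 176}, 159--180 (1987).

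\item[Na] F. Natterer, {\it The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\item[No] R.G. Novikov, Small angle scattering and X-ray transform in classical mechanics, {\it Ark. Mat.} {\bf 37}, 141--169 (1999).

\item[S] B. Simon, Wave operators for classical particle scattering, {\it Comm. Math. Phys.} {\bf 23}, 37--48 (1971).

\item[T] T. Tao, {\it Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics {\bf 106}, Amer. Math. Soc., 2006.

\end{list}

\end{document}
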